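\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\SML}{\mathbf{SML}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sab}{\blacksquare}
\newcommand{\sab}{\blacklozenge}
\newcommand{\seq}[2]{\Rightarrow^{#1}_{#2}}
\newcommand{\tr}[1]{[\![#1]\!]}

\title{Axiomatizing Sabotage Modal Logic \\ without Nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Axiomatizing Sabotage Modal Logic without Nominals}
\institute{}

\begin{document}

\mainmatter
\maketitle

\begin{abstract}
This paper solves the problem of finding a Hilbert system for van Benthem's sabotage modal logic (SML) in its own language. Earlier Hilbert systems for it add nominals and satisfaction operators. We start from a cut-free tree sequent calculus whose branches are indexed by names of edges. We then show that, within any bounded distance, SML can say both that a name denotes exactly one edge and that a formula holds once this edge is deleted. Every tree sequent thereby becomes a formula, and we obtain a sound and complete Hilbert system which adds three families of axioms and two rules with fresh variables to the modal logic K. We also prove that no finite set of axiom schemes axiomatizes SML by modus ponens and necessitation.
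\end{abstract}

\section{Introduction}

Sabotage modal logic ($\SML$) was introduced by van Benthem~\cite{vB2005} to reason about games in which one player travels through a graph while the other removes its edges. Besides the usual $\Box$, it has a modality $\Sab$, read as ``whichever edge is deleted.'' It is the basic example of a logic in which evaluating a formula changes the accessibility relation~\cite{AFH2015}, and both the logic and its games remain under study~\cite{Zhao2022,GT2026}. $\SML$ is undecidable~\cite{LR2003,AFHM2018}. It is nevertheless a fragment of first-order logic, and it has complete tableau and labelled sequent calculi~\cite{AFH2013,ABG2018}. These results do not tell us which axioms and rules govern $\Box$ and $\Sab$, and Aucher, van Benthem and Grossi~\cite{ABG2018} left the problem of a Hilbert system open. The best answer we know is that of van Benthem, Li, Shi and Yin~\cite{BLSY2023}, who axiomatized the extension of $\SML$ by nominals and satisfaction operators $@$ (see also~\cite{DC2023}, and~\cite{DFM2021} for separation logics over finite functional graphs). In their system, the derivation of an $\SML$-formula passes through the richer language. This paper gives a Hilbert system in the original language.

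The problem is hard because $\SML$ has no evident way to say which edge was deleted, or that two paths lead to the same world. Our strategy comes from Sano's axiomatization of the epistemic logic of friendship~\cite{Sano2017}. He indexes the branches of a tree sequent~\cite{Kashima1994,Bruennler2009} by names and translates the sequent into a formula. The rule that introduces a fresh name then becomes a rule of bounded generalization~\cite{BC2006} inside a necessity form~\cite{Goldblatt1982}. Three things must be supplied before this strategy applies to $\SML$. First, we have no nominals. As in Gabbay-style rules~\cite{Gabbay1981,Venema1993}, we use fresh propositional variables, and we find a formula which forces two variables to single out one edge within a given distance. Second, we need the deletion of a named edge. This operation is central to~\cite{BLSY2023}, where it is defined by checking with $@$ that the edge has gone. We show that it is definable without $@$, even when the edge can no longer be reached. Third, $\Sab$ also ranges over edges that were never reachable, and no variable can mark these. We show that such an edge may be traded for an edge leading into the current world, where it can be named from one step back. The record of deleted edges that our labels carry is taken from~\cite{AFH2013,ABG2018}, and rules involving sequences of named deletions already occur in~\cite{BLSY2023}.

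Section~\ref{sec:syn} fixes the syntax and semantics. Section~\ref{sec:tree} presents the tree sequent calculus and its soundness (Theorem~\ref{thm:tsound}), and Section~\ref{sec:comp} proves it complete (Theorem~\ref{thm:tcomp}). Section~\ref{sec:names} expresses names and named deletions in $\SML$. Section~\ref{sec:hil} gives the Hilbert system and proves it sound and complete (Theorems~\ref{thm:hsound} and~\ref{thm:trans}, Corollary~\ref{cor:main}). Its axioms have unbounded modal depth, and Section~\ref{sec:nfa} shows that this cannot be avoided with the standard rules (Theorem~\ref{thm:nfa}). Section~\ref{sec:ext} treats classes such as the acyclic graphs, and the polymodal logic of L\"oding and Rohde (Theorems~\ref{thm:forb} and~\ref{thm:poly}). Section~\ref{sec:fd} lists open questions.

\section{Syntax and Kripke Semantics}
\label{sec:syn}

Let $\mathsf{Prop}=\{\mathsf{v}_0,\mathsf{v}_1,\ldots\}$ be the set of propositional variables. Formulas are given by
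\[
\varphi ::= p \mid \bot \mid \varphi\to\varphi \mid \Box\varphi \mid \Sab\varphi \qquad (p\in\mathsf{Prop}).
\]
The other Boolean connectives, $\Diamond:=\neg\Box\neg$ and $\sab:=\neg\Sab\neg$ are abbreviations. We put $\Box^{\le n}\varphi:=\bigwedge_{j\le n}\Box^j\varphi$ and $\Diamond^{\le n}\varphi:=\neg\Box^{\le n}\neg\varphi$. The \emph{depth} $d(\varphi)$ is the greatest number of nested occurrences of $\Box$ in $\varphi$. Occurrences of $\Sab$ are not counted.

A \emph{model} is a triple $\M=(W,R,V)$ with $W\ne\emptyset$, $R\subseteq W\times W$ and $V:\mathsf{Prop}\to\mathcal{P}(W)$. A pair $(x,y)\in R$ is an \emph{edge} with \emph{source} $x$ and \emph{target} $y$. For $X\subseteq R$ let $\M-X:=(W,R\setminus X,V)$, and write $\M-r$ for $\M-\{r\}$. Variables and Boolean connectives are interpreted as usual, and
\[
\begin{array}{lll}
\M,w\models\Box\varphi & \text{ iff } & \M,v\models\varphi \text{ for all } v \text{ with } (w,v)\in R,\\
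\M,w\models\Sab\varphi & \text{ iff } & \M-r,w\models\varphi \text{ for all } r\in R.
\end{array}
\]
A formula is \emph{valid} if it is true at every world of every model. Validity is not preserved by uniform substitution: $p\to\Sab p$ is valid, but $\Diamond\top\to\Sab\Diamond\top$ is not.

Let $B_n(w)$ be the set of worlds reachable from $w$ in at most $n$ steps. A formula of depth $n$ is sensitive to the number of edges outside this set, but not to their position.

\begin{lemma}
\label{lem:local}
Let $\M=(W,R,V)$ and $\M'=(W',R',V')$ be models, and let $B_n(w)$ be computed in $\M$. Suppose that each world of $B_n(w)$ lies in $W'$, has the same successors in both models, and satisfies the same variables of $\varphi$ in both. Let $\iota:R\to R'$ be a bijection fixing every edge with source in $B_n(w)$. If $v\in B_m(w)$ and $m+d(\varphi)\le n$, then for all $X\subseteq R$,
\[
\M-X,v\models\varphi \quad\text{iff}\quad \M'-\iota[X],v\models\varphi.
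\]
\end{lemma}

\begin{proof}
By induction on $\varphi$. For $\Box$, the world $v$ has the same successors in $\M-X$ and $\M'-\iota[X]$, and they lie in $B_{m+1}(w)$. For $\Sab$, the map $\iota$ restricts to a bijection from $R\setminus X$ to $R'\setminus\iota[X]$. \qed
\end{proof}

\section{Tree Sequent Calculus of Sabotage Modal Logic}
\label{sec:tree}

A \emph{name} is a pair of variables of the form $(\mathsf{v}_{2i},\mathsf{v}_{2i+1})$, so distinct names share no variable. We write a name as $e=(p_e,q_e)$. The variable $p_e$ is meant to mark the source of an edge, and $q_e$ to pick out its target among the successors of the source. A name is \emph{fresh} in an expression if neither of its variables occurs there.

A \emph{label} $\alpha$ is a finite sequence of names, of length $|\alpha|$. A \emph{tree} is a set of labels that contains the empty sequence $\varepsilon$ and is closed under prefixes. A \emph{record} $\sigma$ is a finite sequence of names without repetition, which we also treat as a set. A \emph{labelled formula} $(\alpha,\sigma):\varphi$ says that $\varphi$ holds at the end of the path $\alpha$ once the edges in $\sigma$ are deleted. We write $\alpha:\varphi$ for $(\alpha,\varepsilon):\varphi$. Since deletions do not affect variables, we identify $(\alpha,\sigma):p$ with $\alpha:p$ for $p\in\mathsf{Prop}$.

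A \emph{tree sequent} is an expression
\[
\Gamma\seq{\T}{E}\Delta,
\]
where $\T$ is a finite tree, $\Gamma$ and $\Delta$ are finite sets of labelled formulas with labels in $\T$, and $E$ is a finite set of names containing all those used in labels of $\T$ or in records. A name in $E$ need not occur in $\T$. The \emph{depth} $d(S)$ of a tree sequent $S$ is the largest of the numbers $|\alpha|$ for $\alpha\in\T$ and $|\alpha|+d(\varphi)$ for $(\alpha,\sigma):\varphi\in\Gamma\cup\Delta$.

\begin{table}[htbp]
\caption{Tree Sequent Calculus $\TS$}
\label{table:tree}
\small
\hrule\vspace{3pt}
The conclusion of each rule is $\Gamma\seq{\T}{E}\Delta$. Omitted indices are $\T$ and $E$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\quad}l@{\quad}l}
Rule & Condition on the conclusion & Premises\\ \hline
$(\bot)$ & $(\alpha,\sigma):\bot\in\Gamma$ & none\\
$(\mathsf{id})$ & $\alpha:p\in\Gamma\cap\Delta$ & none\\
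$(\mathsf{dist})$ & $\alpha:p_f,\ \alpha e:q_f\in\Gamma$, \ $f\in E\setminus\{e\}$ & none\\
$(\mathsf{edge})$ & $\alpha e\in\T$ & $\alpha:p_e,\ \alpha e:q_e,\ \Gamma\Rightarrow\Delta$\\
$(\mathsf{src})$ & $\alpha:p_e,\ \beta:p_e,\ \alpha:p\in\Gamma$, \ $e\in E$ & $\beta:p,\ \Gamma\Rightarrow\Delta$\\
$(\mathsf{tgt})$ & $\alpha e:p\in\Gamma$, \ $\beta e\in\T$ & $\beta e:p,\ \Gamma\Rightarrow\Delta$\\
$({\to}L)$ & $(\alpha,\sigma):\varphi\to\psi\in\Gamma$ & $\Gamma\Rightarrow\Delta,(\alpha,\sigma):\varphi$ \ and\\
 & & $(\alpha,\sigma):\psi,\ \Gamma\Rightarrow\Delta$\\
$({\to}R)$ & $(\alpha,\sigma):\varphi\to\psi\in\Delta$ & $(\alpha,\sigma):\varphi,\ \Gamma\Rightarrow\Delta,(\alpha,\sigma):\psi$\\
$(\Box L)$ & $(\alpha,\sigma):\Box\varphi,\ \alpha:p_e\in\Gamma$, \ $e\in E\setminus\sigma$ & $(\alpha e,\sigma):\varphi,\ \Gamma\seq{\T\cup\{\alpha e\}}{E}\Delta$\\
$(\Box R)^\dagger$ & $(\alpha,\sigma):\Box\varphi\in\Delta$ & $\Gamma\seq{\T\cup\{\alpha e\}}{E\cup\{e\}}\Delta,(\alpha e,\sigma):\varphi$\\
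$(\Sab L)$ & $(\alpha,\sigma):\Sab\varphi\in\Gamma$, \ $e\in E\setminus\sigma$ & $(\alpha,\sigma e):\varphi,\ \Gamma\Rightarrow\Delta$\\
$(\Sab R)^\dagger$ & $(\alpha,\sigma):\Sab\varphi\in\Delta$ & $\Gamma\seq{\T}{E\cup\{e\}}\Delta,(\alpha,\sigma e):\varphi$
\end{tabular}
\end{center}
$\dagger$: there is one premise for each $e\in(E\setminus\sigma)\cup\{e^*\}$, where $e^*\notin E$ is a name fresh in the conclusion. Throughout, $p$ is a variable.
\vspace{3pt}\hrule
\end{table}

Table~\ref{table:tree} defines the calculus $\TS$, which has no cut rule. Distinct names stand for distinct edges. This is why $(\Box R)$ and $(\Sab R)$ have a premise for each old name still available and one for a new name. Note that each premise has the same depth as its conclusion.

An \emph{assignment} for $\Gamma\seq{\T}{E}\Delta$ in $\M$ consists of a map $g:\T\to W$ and an injection $e\mapsto r_e$ from $E$ to $R$, subject to two conditions:
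\begin{itemize}
\item if $r_e=(x,y)$, then $V(p_e)=\{x\}$ and $y$ is the only successor of $x$ in $V(q_e)$;
\item if $\alpha e\in\T$, then $r_e=(g(\alpha),g(\alpha e))$.
\end{itemize}
Whenever edges $r_e$ are given, we put $r_\sigma:=\{r_e\mid e\in\sigma\}$. The labelled formula $(\alpha,\sigma):\varphi$ is \emph{true} if $\M-r_\sigma,g(\alpha)\models\varphi$. The assignment \emph{falsifies} the sequent if all members of $\Gamma$ are true and no member of $\Delta$ is.

\begin{theorem}[Soundness of $\TS$]
\label{thm:tsound}
No assignment falsifies a sequent provable in $\TS$.
\end{theorem}

\begin{proof}
We check that a falsified conclusion has a falsified premise. The conclusion of $(\mathsf{dist})$ cannot be falsified, since we would have $r_e=r_f$. In $(\mathsf{src})$ we have $g(\alpha)=g(\beta)$, and in $(\mathsf{tgt})$ we have $g(\alpha e)=g(\beta e)$. In $(\Box L)$, $g(\alpha)$ is the source of $r_e\notin r_\sigma$, and we send $\alpha e$ to its target. In $(\Box R)$ and $(\Sab R)$, some edge $r\notin r_\sigma$ witnesses that the principal formula is false. If $r=r_e$ with $e\in E$, we falsify the premise for $e$. Otherwise we make $p_{e^*}$ and $q_{e^*}$ true exactly at the source and the target of $r$, respectively, and falsify the premise for $e^*$. The other rules are immediate. \qed
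\end{proof}

\section{Semantic Completeness of the Tree Sequent Calculus}
\label{sec:comp}

In this section the four components of a sequent may be countably infinite.

\begin{definition}[Saturation]
A sequent $\Gamma\seq{\T}{E}\Delta$ is \emph{saturated} if the following hold.
\begin{enumerate}
\item It meets the condition of no rule without premises.
\item Whenever it meets the condition of a rule other than $(\Box R)$ and $(\Sab R)$, it coincides with one of the premises.
\item If $(\alpha,\sigma):\Box\varphi\in\Delta$, then $(\alpha e,\sigma):\varphi\in\Delta$ for some $e\in E\setminus\sigma$.
\item If $(\alpha,\sigma):\Sab\varphi\in\Delta$, then $(\alpha,\sigma e):\varphi\in\Delta$ for some $e\in E\setminus\sigma$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:sat}
Every finite sequent unprovable in $\TS$ is contained, component by component, in a saturated sequent.
\end{lemma}

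\begin{proof}
Call a rule, together with the labels, records, formulas and names in its condition, a \emph{task}. List the countably many tasks so that each occurs infinitely often. Starting from the given sequent, go through the list. If the current sequent meets the condition of the current task, pass to an unprovable premise, choosing a fresh $e^*$ where needed. Such a premise exists because the current sequent is unprovable. We obtain an increasing chain of finite unprovable sequents. A condition met by their union is met from some stage on, so the union is saturated. \qed
\end{proof}

\begin{lemma}
\label{lem:truth}
For every saturated sequent $\Gamma\seq{\T}{E}\Delta$ there are a model $\M$, a map $\alpha\mapsto\bar\alpha$ from $\T$ to $W$ and a bijection $e\mapsto r_e$ from $E$ to $R$ such that:
\begin{itemize}
\item[$\mathrm{(i)}$] if $(\alpha,\sigma):\varphi\in\Gamma$, then $\M-r_\sigma,\bar\alpha\models\varphi$;
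\item[$\mathrm{(ii)}$] if $(\alpha,\sigma):\varphi\in\Delta$, then $\M-r_\sigma,\bar\alpha\not\models\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sim$ be the least equivalence relation on $\T$ such that $\alpha\sim\beta$ and $\alpha e\sim\beta e$ whenever $\alpha e,\beta e\in\T$. Let $\bar\alpha$ be the class of $\alpha$. By $(\mathsf{edge})$, $(\mathsf{src})$ and $(\mathsf{tgt})$, the following holds for the generating pairs, and hence in general:
\begin{equation}
\label{eq:atoms}
\text{if } \alpha\sim\beta \text{ and } p\in\mathsf{Prop}, \text{ then } \alpha:p\in\Gamma \text{ iff } \beta:p\in\Gamma.
\end{equation}
If $\alpha e\in\T$, put $r_e:=(\bar\alpha,\overline{\alpha e})$. This does not depend on $\alpha$. If $e\in E$ does not occur in $\T$, let $r_e$ join two new worlds used for no other purpose. Let $W$ consist of the classes and these new worlds, let $R:=\{r_e\mid e\in E\}$, and let $V(p):=\{\bar\alpha\mid\alpha:p\in\Gamma\}$.

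The map $e\mapsto r_e$ is injective. Indeed, suppose $\alpha e,\beta f\in\T$ with $\alpha\sim\beta$ and $\alpha e\sim\beta f$. Then $\alpha:p_f$ and $\alpha e:q_f$ are in $\Gamma$ by $(\mathsf{edge})$ and (\ref{eq:atoms}), so $e=f$ by $(\mathsf{dist})$. Consequently the edges of $\M-r_\sigma$ are exactly the $r_e$ with $e\in E\setminus\sigma$.

We prove (i) and (ii) by induction on $\varphi$. For variables use (\ref{eq:atoms}) and $(\mathsf{id})$. The Boolean cases are routine. The case of $\Sab$ follows from the description of the edges just given, by $(\Sab L)$ and clause~4 of saturation. Item (ii) for $\Box$ follows in the same way from clause~3. For item (i), let $(\alpha,\sigma):\Box\psi\in\Gamma$, and let $r_e$ be an edge of $\M-r_\sigma$ with source $\bar\alpha$. Then $e\notin\sigma$ and $\beta e\in\T$ for some $\beta\sim\alpha$. Thus $\alpha:p_e\in\Gamma$ by $(\mathsf{edge})$ and (\ref{eq:atoms}). By $(\Box L)$ we get $\alpha e\in\T$ and $(\alpha e,\sigma):\psi\in\Gamma$. The target of $r_e$ is $\overline{\alpha e}$, and the induction hypothesis applies. \qed
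\end{proof}

\begin{theorem}[Completeness of $\TS$]
\label{thm:tcomp}
If $\varphi$ is valid, then $\ \seq{\{\varepsilon\}}{\emptyset}\varepsilon:\varphi$ is provable in $\TS$.
\end{theorem}

\begin{proof}
Otherwise Lemmas~\ref{lem:sat} and~\ref{lem:truth} give a model in which $\varphi$ is false at $\bar\varepsilon$. \qed
\end{proof}

\section{Naming and Deleting an Edge within the Language}
\label{sec:names}

To turn a tree sequent into a formula, we have to express its set $E$ and its records. We begin with $E$. For names $e=(p,q)$ and $f$, and a finite set $E$ of names, define
\begin{align*}
\nu_n(e) :={}& \Diamond^{\le n}p\ \land\ \Box^{\le n}\bigl(p\to(\Diamond q\land\sab\Box\neg q)\bigr)\\
&\land\ \Sab\bigl(\Diamond^{\le n}(p\land\Box\neg q)\to\Box^{\le n}(p\to\Box\neg q)\bigr),\\
\delta_n(e,f) :={}& \Box^{\le n}\bigl((p_e\land p_f)\to\Box\neg(q_e\land q_f)\bigr),\\
\nu_n(E) :={}& \textstyle\bigwedge_{e\in E}\nu_n(e)\ \land\ \bigwedge_{e,f\in E,\ e\ne f}\delta_n(e,f).
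\end{align*}

\begin{lemma}
\label{lem:name}
$\M,w\models\nu_n(e)$ iff $B_n(w)$ contains exactly one $p_e$-world $x$ and this $x$ has exactly one $q_e$-successor $y$. In this case we say that $e$ \emph{denotes} $r_e:=(x,y)$. Moreover, $\M,w\models\nu_n(E)$ iff the members of $E$ denote pairwise distinct edges.
\end{lemma}

\begin{proof}
Let $e=(p,q)$. The formula $\Diamond q\land\sab\Box\neg q$ holds at a world iff that world has exactly one $q$-successor. This gives the first two conjuncts their meaning. If $B_n(w)$ has only one $p$-world, then after any deletion at most one $p$-world is within $n$ steps of $w$, so the third conjunct holds.

Conversely, assume the first two conjuncts, and let $x\ne x'$ be $p$-worlds in $B_n(w)$, with $x'$ at least as far from $w$ as $x$. Delete the edge from $x'$ to its $q$-successor. A shortest path from $w$ to $x$ or to $x'$ uses no edge with source $x'$, so both worlds are still within $n$ steps of $w$. Now $x$ has a $q$-successor and $x'$ has none, so the third conjunct fails.

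Finally, if $e$ and $f$ denote edges, then $\delta_n(e,f)$ fails exactly when $r_e=r_f$. \qed
\end{proof}

We turn to records. The following is an operation on formulas, not a new connective.

\begin{definition}[Named deletion]
For a name $e$, define the formula $[e]\varphi$ by
\begin{gather*}
[e]p:=p,\qquad [e]\bot:=\bot,\qquad [e](\varphi\to\psi):=[e]\varphi\to[e]\psi,\\
[e]\Box\varphi:=\Box(q_e\lor[e]\varphi)\land(p_e\lor\Box[e]\varphi),\qquad
[e]\Sab\varphi:=\Sab([e]\varphi\lor\Sab\varphi).
\end{gather*}
For records, put $[\varepsilon]\varphi:=\varphi$ and $[\sigma e]\varphi:=[\sigma]([e]\varphi)$.
\end{definition}

Clearly $[\sigma]$ commutes with the Boolean connectives, and $d([\sigma]\varphi)=d(\varphi)$. The clause for $\Box$ is the familiar recursion law for link deletion (cf.~\cite{BLSY2023}). The point is the clause for $\Sab$. It ought to speak only of the edges other than $e$, and we cannot test whether the edge just deleted was $e$. The disjunct $\Sab\varphi$ makes this test unnecessary.

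\begin{lemma}
\label{lem:del}
Let $r$ be an edge of $\M$ from a $p_e$-world to a $q_e$-world, and suppose that no other such edge has its source in $B_{d(\varphi)}(v)$. Then
\[
\M,v\models[e]\varphi\quad\text{iff}\quad\M-r,v\models\varphi.
\]
\end{lemma}

\begin{proof}
By induction on $\varphi$, for all $\M$ and $v$. Only the modal cases need attention. The formula $[e]\Box\psi$ says that $[e]\psi$ holds at every successor $v'$ of $v$, except when $v$ is a $p_e$-world and $v'$ a $q_e$-world. By assumption, the exception applies exactly when $(v,v')=r$. Since $B_{d(\psi)}(v')\subseteq B_{d(\Box\psi)}(v)$, the induction hypothesis applies at $v'$.

Let $\varphi=\Sab\psi$. For every edge $s\ne r$ the assumption is inherited by $\M-s$, so
\begin{equation}
\label{eq:del}
\M-s,v\models[e]\psi\quad\text{iff}\quad\M-\{r,s\},v\models\psi.
\end{equation}
Suppose $\M-r,v\models\Sab\psi$. Then deleting $r$ from $\M$ makes $\Sab\psi$ true at $v$, and by (\ref{eq:del}) deleting any other edge makes $[e]\psi$ true at $v$. Hence $\M,v\models[e]\Sab\psi$. Conversely, suppose $\M,v\models[e]\Sab\psi$, and let $s\ne r$ be an edge. Then $[e]\psi$ or $\Sab\psi$ holds at $v$ in $\M-s$. In both cases $\M-\{r,s\},v\models\psi$: in the first by (\ref{eq:del}), and in the second because $r$ is an edge of $\M-s$. Hence $\M-r,v\models\Sab\psi$. \qed
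\end{proof}

\begin{lemma}
\label{lem:record}
Let $\M,w\models\nu_n(E)$, let $\sigma\subseteq E$ be a record, let $v\in B_m(w)$, and let $m+d(\varphi)\le n$. Then $\M,v\models[\sigma]\varphi$ iff $\M-r_\sigma,v\models\varphi$.
\end{lemma}

\begin{proof}
By induction on the length of the record, for all $\varphi$. By the induction hypothesis, $\M,v\models[\sigma e]\varphi$ iff $\M-r_\sigma,v\models[e]\varphi$. By Lemma~\ref{lem:name}, $r_e$ is an edge of $\M-r_\sigma$, and it is the only edge from a $p_e$-world of $B_n(w)$ to a $q_e$-world. Every world within $d(\varphi)$ steps of $v$ in $\M-r_\sigma$ lies in $B_n(w)$. So Lemma~\ref{lem:del} applies to $\M-r_\sigma$. \qed
\end{proof}

\section{Hilbert System of Sabotage Modal Logic}
\label{sec:hil}

\begin{definition}[Necessity form~\cite{Goldblatt1982}]
\emph{Necessity forms} are generated from a placeholder $\#$ by $L::=\#\mid\psi\to L\mid\Box L$, where $\psi$ is a formula. We write $L(\varphi)$ for the result of replacing $\#$ by $\varphi$, and $h(L)$ for the number of boxes having $\#$ in their scope.
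\end{definition}

\begin{table}[htbp]
\caption{Hilbert System $\HS$}
\label{table:hil}
\hrule
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l@{\quad}l}
(\texttt{K}) & tautologies, $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$,\\
 & modus ponens, and necessitation for $\Box$\\
(\texttt{Fun}) & $\sab\Box\neg q_e\to\bigl(\Diamond(q_e\land\varphi)\to\Box(q_e\to\varphi)\bigr)$\\
(\texttt{Nom}) & $\nu_n(e)\to\bigl(\Diamond^{\le n}(p_e\land\varphi)\to\Box^{\le n}(p_e\to\varphi)\bigr)$\\
(\texttt{Inst}) & $\nu_n(E)\to\Box^m[\sigma](\Sab\varphi\to[e]\varphi)$,\\
 & where $\sigma e\subseteq E$ is a record and $m+d(\varphi)\le n$\\[4pt]
($\Box$\texttt{BG}) & $\dfrac{\nu_n(e)\to L\bigl(p_e\to\Box(q_e\to\varphi)\bigr)}{L(\Box\varphi)}$\\[6pt]
 & where $h(L)\le n$ and $e$ is fresh in the conclusion\\[4pt]
($\Sab$\texttt{BG}) & $\dfrac{\nu_{n+1}(E\cup\{e\})\to\bigl(L([\sigma e]\varphi)\land\Box L([\sigma e]\varphi)\bigr)}{\nu_n(E)\to L\bigl([\sigma](\bigwedge_{f\in E\setminus\sigma}[f]\varphi\to\Sab\varphi)\bigr)}$\\[8pt]
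 & where $\sigma\subseteq E$ is a record, $d(L(\varphi))\le n$,\\
 & and $e$ is fresh in the conclusion
\end{tabular}
\end{center}
\hrule
\end{table}

Table~\ref{table:hil} defines $\HS$, and $\vdash\varphi$ means that $\varphi$ is provable in it. Every line of a derivation is a formula of $\SML$. One may think of $\Sab$ as a universal quantifier over the remaining edges, with (\texttt{Inst}) as instantiation and ($\Sab$\texttt{BG}) as generalization. The rule ($\Box$\texttt{BG}) is the counterpart of the rule $L(\texttt{BG})$ of~\cite{Sano2017}. No normality axiom or necessitation rule for $\Sab$ is assumed. By Corollary~\ref{cor:main}, the former is provable and the latter admissible.

As an example, take $E=\emptyset$, $L=(p\to\#)$ and $\varphi=p$ in ($\Sab$\texttt{BG}). Since $[e]p=p$, the premise is provable, and we get $\vdash p\to\Sab p$. The second conjunct of the premise accounts for unreachable edges and cannot be dropped. Without it, the valid formula $\nu_2(e)\to(\Box\bot\to\bot)$ would lead to the invalid formula $\Box\bot\to\Sab\bot$.

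\begin{theorem}[Soundness of $\HS$]
\label{thm:hsound}
If $\vdash\varphi$, then $\varphi$ is valid.
\end{theorem}

\begin{proof}
A world satisfying $\sab\Box\neg q_e$ has at most one $q_e$-successor, so (\texttt{Fun}) is valid. The validity of (\texttt{Nom}) follows from Lemma~\ref{lem:name}, and that of (\texttt{Inst}) from Lemmas~\ref{lem:name} and~\ref{lem:record}. It remains to treat the two new rules. An \emph{$L$-path} is a path $w_0,\ldots,w_{h(L)}$ such that each antecedent of $L$ lying under $j$ boxes is true at $w_j$. Thus $L(\chi)$ is false at $w$ iff $\chi$ is false at the end of some $L$-path from $w$.

\smallskip\noindent
($\Box$\texttt{BG}) Let an $L$-path lead from $w$ to $x$, and let $\varphi$ be false at a successor $y$ of $x$. Put $V(p_e):=\{x\}$ and $V(q_e):=\{y\}$. Since $h(L)\le n$, Lemma~\ref{lem:name} gives $\nu_n(e)$ at $w$. Since $e$ is fresh, the premise is false at $w$.

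\smallskip\noindent
($\Sab$\texttt{BG}) Let the conclusion be false at $w$ in $\M$. For each $f\in E$, remove from $V(p_f)$ all worlds outside $B_n(w)$. By Lemmas~\ref{lem:local} and~\ref{lem:name} the conclusion stays false, so we may assume that each $V(p_f)$ is a singleton contained in $B_n(w)$. By Lemma~\ref{lem:record}, there is an $L$-path from $w$ to a world $v$ such that $\Sab\varphi$ is false at $v$ in $\M-r_\sigma$, while $\varphi$ is true at $v$ in $(\M-r_\sigma)-r_f$ for all $f\in E\setminus\sigma$. Hence some edge $r=(x,y)$, denoted by no name in $E$, satisfies
\begin{equation}
\label{eq:witness}
\M-(r_\sigma\cup\{r\}),v\not\models\varphi.
\end{equation}

Suppose first that $x\in B_n(w)$. Put $V(p_e):=\{x\}$ and $V(q_e):=\{y\}$. Then $\nu_{n+1}(E\cup\{e\})$ holds at $w$, and $e$ denotes $r$. As $e$ is fresh, (\ref{eq:witness}) still holds and our path is still an $L$-path. By Lemma~\ref{lem:record}, $[\sigma e]\varphi$ is false at $v$. So $L([\sigma e]\varphi)$ is false at $w$, and so is the premise.

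Suppose next that $x\notin B_n(w)$. Form $\M'$ by adding a new world $w^*$ and replacing $r$ with the edge $r^*:=(w^*,w)$. Put $V'(p_e):=\{w^*\}$ and $V'(q_e):=\{w\}$, and leave the other variables unchanged. Apply Lemma~\ref{lem:local} to the bijection that sends $r$ to $r^*$ and fixes all other edges. Since $d(L(\varphi))\le n$, our path is an $L$-path in $\M'$, and (\ref{eq:witness}) gives $\M'-(r_\sigma\cup\{r^*\}),v\not\models\varphi$. In $\M'$ we have $B_{n+1}(w^*)=\{w^*\}\cup B_n(w)$. So $\nu_{n+1}(E\cup\{e\})$ holds at $w^*$, where $e$ denotes $r^*$ and the other names denote the same edges as before. Since $v\in B_{h(L)+1}(w^*)$, Lemma~\ref{lem:record} shows that $[\sigma e]\varphi$ is false at $v$ in $\M'$. So $\Box L([\sigma e]\varphi)$ is false at $w^*$, and so is the premise. \qed
\end{proof}

For completeness we adapt the translation of tree sequents from~\cite{Sano2017}.

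\begin{definition}[Formulaic translation]
Let $S$ be the sequent $\Gamma\seq{\T}{E}\Delta$. Put $\Gamma_\alpha:=\{[\sigma]\varphi\mid(\alpha,\sigma):\varphi\in\Gamma\}$, and define $\Delta_\alpha$ likewise. By recursion from the leaves of $\T$, let
\[
\tr{S}_\alpha:=\bigwedge\Gamma_\alpha\to\Bigl(\bigvee\Delta_\alpha\lor\bigvee_{\alpha e\in\T}\bigl(p_e\to\Box(q_e\to\tr{S}_{\alpha e})\bigr)\Bigr).
\]
\end{definition}

It is convenient to reason about these formulas with maximal $\HS$-consistent sets, for which we use the letters $x,y,z$. Put $x\prec y$ iff $\{\psi\mid\Box\psi\in x\}\subseteq y$. Since $\HS$ contains (\texttt{K}), a formula is provable iff it belongs to all these sets, and $\Box\psi\in x$ iff $\psi\in y$ for all $y$ with $x\prec y$ (see~\cite[Sect.~4.2]{BdRV2001}). Successors and steps now refer to $\prec$. A step $x\prec y$ is \emph{marked} by $e$ if $p_e\in x$ and $q_e\in y$.

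\begin{lemma}
\label{lem:can}
\begin{itemize}
\item[$\mathrm{(i)}$] Let $\nu_n(e)\in z$. At most one $x$ within $n$ steps of $z$ contains $p_e$, and such an $x$ has exactly one successor containing $q_e$.
\item[$\mathrm{(ii)}$] $\delta_n(e,f)\in z$ iff no step $x\prec y$ with $x$ within $n$ steps of $z$ is marked by both $e$ and $f$.
\item[$\mathrm{(iii)}$] $[\sigma]\Box\varphi\in x$ iff $[\sigma]\varphi\in y$ for all steps $x\prec y$ marked by no name in $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\texttt{Nom}), any two such sets $x$ contain the same formulas. By the second conjunct of $\nu_n(e)$, we have $\Diamond q_e\land\sab\Box\neg q_e\in x$. So a successor containing $q_e$ exists, and it is unique by (\texttt{Fun}). Item (ii) is immediate.

(iii) By induction on the length of the record, for all $\varphi$. The formula $[\sigma e]\Box\varphi$ is $[\sigma]\Box(q_e\lor[e]\varphi)\land(p_e\lor[\sigma]\Box[e]\varphi)$. By the induction hypothesis, it belongs to $x$ iff, for each step $x\prec y$ marked by no name in $\sigma$, either $[\sigma e]\varphi\in y$ or both $q_e\in y$ and $p_e\in x$. \qed
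\end{proof}

An \emph{$(n,u)$-refutation} of $\Gamma\seq{\T}{E}\Delta$ is a pair $(z,g)$, where $z$ is a maximal consistent set and $g$ assigns such a set to each label in $\T$, so that:
\begin{itemize}
\item[(a)] $\nu_n(E)\in z$, and $g(\varepsilon)$ is reachable from $z$ in exactly $u$ steps;
\item[(b)] $g(\alpha)\prec g(\alpha e)$ is a step marked by $e$, for all $\alpha e\in\T$;
\item[(c)] $\Gamma_\alpha\subseteq g(\alpha)$ and $\Delta_\alpha\cap g(\alpha)=\emptyset$, for all $\alpha\in\T$.
\end{itemize}

\begin{lemma}
\label{lem:ref}
Let $S$ be the sequent $\Gamma\seq{\T}{E}\Delta$.
\begin{itemize}
\item[$\mathrm{(i)}$] $\nu_n(E)\to\Box^u\tr{S}_\varepsilon$ is unprovable iff $S$ has an $(n,u)$-refutation.
\item[$\mathrm{(ii)}$] For each $\alpha\in\T$ there is a necessity form $L_\alpha$, using only variables of $S$, with $h(L_\alpha)=|\alpha|$ and $d(L_\alpha(\chi))\le\max(d(S),|\alpha|+d(\chi))$, such that for all $z$, $\chi$, $n$, $u$ and all finite $E'\supseteq E$ the following holds. The formula $\nu_n(E')\to\Box^uL_\alpha(\chi)$ is not in $z$ iff $\nu_n(E')\in z$ and $S$ has an $(n,u)$-refutation $(z,g)$ with $\chi\notin g(\alpha)$.
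\end{itemize}
\end{lemma}

\begin{proof}
By induction from the leaves, $\tr{S}_\beta\notin x$ iff there is a map $g$ on the subtree with root $\beta$ that satisfies $g(\beta)=x$, (b) and (c). This gives (i).

For (ii), let $\alpha=e_1\cdots e_k$ and $\alpha_j=e_1\cdots e_j$. Put $L^k:=\neg\tr{S}_\alpha\to\#$ and
\[
L^{j-1}:=\neg\tr{S}_{\alpha_{j-1}}\to\bigl(p_{e_j}\to\Box(q_{e_j}\to L^j)\bigr)\qquad(1\le j\le k).
\]
Let $L_\alpha:=L^0$. The bound on depth holds because $|\beta|+d(\tr{S}_\beta)\le d(S)$ for all $\beta\in\T$. Now $L_\alpha(\chi)\notin x_0$ iff there is a chain $x_0\prec\cdots\prec x_k$ whose $j$-th step is marked by $e_j$, with $\tr{S}_{\alpha_j}\notin x_j$ for all $j$ and $\chi\notin x_k$. A refutation with $\chi\notin g(\alpha)$ supplies such a chain. Conversely, given a chain, put $g(\alpha_j):=x_j$, and use the first sentence of the proof to define $g$ on the subtrees branching off this path. \qed
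\end{proof}

In the next theorem the names are interpreted $u$ steps before the root of the tree. Allowing every $u$ is what lets the induction pass through $(\Sab R)$.

\begin{theorem}
\label{thm:trans}
Let $S=(\Gamma\seq{\T}{E}\Delta)$ be provable in $\TS$. Then
\[
\vdash\nu_n(E)\to\Box^u\tr{S}_\varepsilon\qquad\text{for all $n,u$ with $u+d(S)\le n$.}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ref}(i), it suffices to show that $S$ has no $(n,u)$-refutation when $u+d(S)\le n$. We argue by induction on the derivation, for all $n$ and $u$ at once. Suppose that $(z,g)$ is such a refutation. Each $g(\alpha)$ is within $n$ steps of $z$, so Lemma~\ref{lem:can} is available. Since premises have the same depth as $S$, it is enough to find an $(n,u)$-refutation of a premise of the last rule, or a contradiction.

The cases of $(\bot)$, $(\mathsf{id})$, $(\mathsf{edge})$, $({\to}L)$ and $({\to}R)$ are immediate. In $(\mathsf{dist})$, the step $g(\alpha)\prec g(\alpha e)$ is marked by both $e$ and $f$, contrary to Lemma~\ref{lem:can}(ii). In $(\mathsf{src})$ and $(\mathsf{tgt})$, Lemma~\ref{lem:can}(i) gives $g(\alpha)=g(\beta)$ and $g(\alpha e)=g(\beta e)$, respectively, so $(z,g)$ refutes the premise. Four cases remain.

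\smallskip\noindent
$(\Box L)$ We have $p_e\in g(\alpha)$. Let $y$ be the unique successor of $g(\alpha)$ containing $q_e$. If $\alpha e\in\T$, then $g(\alpha e)=y$. Otherwise extend $g$ by $g(\alpha e):=y$. Since $e\notin\sigma$, Lemma~\ref{lem:can}(ii) shows that no name in $\sigma$ marks this step. So $[\sigma]\varphi\in y$ by Lemma~\ref{lem:can}(iii), and the premise is refuted.

\smallskip\noindent
$(\Sab L)$ We have $[\sigma]\Sab\varphi\in g(\alpha)$ and $u+|\alpha|+d(\varphi)\le n$. By (\texttt{Inst}) with $m=u+|\alpha|$, we get $[\sigma e]\varphi\in g(\alpha)$. So $(z,g)$ refutes the premise.

\smallskip\noindent
$(\Box R)$ We have $[\sigma]\Box\varphi\notin g(\alpha)$. Put
\[
\theta:=\bigwedge\{\neg p_f\mid f\in\sigma,\ p_f\notin g(\alpha)\},\qquad
\chi:=\bigvee\{q_f\mid f\in\sigma,\ p_f\in g(\alpha)\}\lor[\sigma]\varphi.
\]
Then $\theta\in g(\alpha)$, and $\Box\chi\notin g(\alpha)$ by Lemma~\ref{lem:can}(iii). Let $L$ be the necessity form $\nu_n(E)\to\Box^uL_\alpha(\theta\to\#)$. By Lemma~\ref{lem:ref}(ii), $L(\Box\chi)$ is unprovable. The name $e^*$ is fresh in it and $h(L)=u+|\alpha|\le n$. So by ($\Box$\texttt{BG}) the formula
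\[
\nu_n(e^*)\to L\bigl(p_{e^*}\to\Box(q_{e^*}\to\chi)\bigr)
\]
is unprovable too. By Lemma~\ref{lem:ref}(ii) again, $S$ has an $(n,u)$-refutation $(z',g')$ with $\nu_n(e^*)\in z'$ and $\theta\in g'(\alpha)$, and there is a step $g'(\alpha)\prec y$ marked by $e^*$ with $\chi\notin y$. By the choice of $\theta$ and $\chi$, no name in $\sigma$ marks this step, and $[\sigma]\varphi\notin y$.

Suppose that some $f\in E\setminus\sigma$ marks the step. Then we put $g'(\alpha f):=y$, which agrees with the old value if $\alpha f\in\T$ by Lemma~\ref{lem:can}(i). This refutes the premise for $f$. Suppose instead that no name in $E$ marks the step. By Lemma~\ref{lem:can}(i), it is the only step marked by $e^*$ that starts within $n$ steps of $z'$. So Lemma~\ref{lem:can}(ii) gives $\nu_n(E\cup\{e^*\})\in z'$. Putting $g'(\alpha e^*):=y$ refutes the premise for $e^*$.

\smallskip\noindent
$(\Sab R)$ We have $[\sigma]\Sab\varphi\notin g(\alpha)$. By the induction hypothesis, the premise for $e^*$ has neither an $(n+1,u)$-refutation nor an $(n+1,u+1)$-refutation. Put $L:=\Box^uL_\alpha$. Applying Lemma~\ref{lem:ref}(ii) with $E'=E\cup\{e^*\}$, once for $u$ and once for $u+1$, we obtain
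\[
\vdash\nu_{n+1}(E\cup\{e^*\})\to\bigl(L([\sigma e^*]\varphi)\land\Box L([\sigma e^*]\varphi)\bigr).
\]
Since $d(L(\varphi))\le u+d(S)\le n$ and $e^*$ is fresh, ($\Sab$\texttt{BG}) yields
\[
\vdash\nu_n(E)\to\Box^uL_\alpha\Bigl(\textstyle\bigwedge_{f\in E\setminus\sigma}[\sigma f]\varphi\to[\sigma]\Sab\varphi\Bigr).
\]
By Lemma~\ref{lem:ref}(ii), the implication inside $L_\alpha$ belongs to $g(\alpha)$. Hence $[\sigma f]\varphi\notin g(\alpha)$ for some $f\in E\setminus\sigma$, and $(z,g)$ refutes the premise for $f$. \qed
\end{proof}

\begin{corollary}[Soundness and Completeness of $\HS$]
\label{cor:main}
For each formula $\varphi$, these three statements are equivalent:
\begin{enumerate}
\item $\varphi$ is valid;
\item $\seq{\{\varepsilon\}}{\emptyset}\varepsilon:\varphi$ is provable in $\TS$;
\item $\varphi$ is provable in $\HS$.
\end{enumerate}
Moreover, if $\varphi$ is true wherever all members of a set $\Phi$ are true, then $\vdash\bigwedge\Phi_0\to\varphi$ for some finite $\Phi_0\subseteq\Phi$.
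\end{corollary}

\begin{proof}
Item 1 implies item 2 by Theorem~\ref{thm:tcomp}. Given item 2, Theorem~\ref{thm:trans} with $u=0$ and $n=d(\varphi)$ gives $\vdash\top\to(\top\to\varphi)$, and so item 3. Item 3 implies item 1 by Theorem~\ref{thm:hsound}. For the last statement, every $\SML$-formula is equivalent over all models to a first-order formula with one free variable~\cite{ABG2018}. By compactness, some $\bigwedge\Phi_0\to\varphi$ is valid. \qed
\end{proof}

\section{Non-finite Axiomatizability by the Standard Rules}
\label{sec:nfa}

The axioms of $\HS$ depend on a distance $n$. We show that no bound on this distance is possible for the standard rules, whatever axioms are chosen. Since substitution fails in $\SML$, we use a liberal notion of scheme. A \emph{scheme} is a formula each of whose variables is declared \emph{rigid} or \emph{schematic}. An \emph{instance} replaces the rigid variables by formulas without $\Box$ and $\Sab$, and the schematic variables by arbitrary formulas. A scheme is \emph{sound} if all its instances are valid. Examples are $p\to\Sab p$ with $p$ rigid, and $\sab\Diamond p\to\Diamond\sab p$ with $p$ schematic.

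\begin{theorem}
\label{thm:nfa}
Let $\Sigma$ be a set of sound schemes of depth at most $k$. Then some valid formula is not derivable from the instances of $\Sigma$ by modus ponens, necessitation for $\Box$ and $\Sab$, and $(\Box\mathtt{BG})$. In particular, no finite set of schemes axiomatizes $\SML$ by modus ponens and necessitation.
\end{theorem}

\begin{proof}
Put $m:=k+1$, and write $\bar\jmath$ for the residue of $j$ modulo $m$. We use an infinite path on which edges $m$ steps apart are deleted together. A \emph{position} is a pair $(j,F)$ with $j\in\mathbb{N}$ and $F\subseteq\mathbb{Z}_m$. Given $U:\mathsf{Prop}\to\mathcal{P}(\mathbb{N})$, interpret the Boolean connectives as usual, and let
\[
\begin{array}{lll}
(j,F)\Vdash p & \text{ iff } & j\in U(p),\\
(j,F)\Vdash\Box\varphi & \text{ iff } & \bar\jmath\in F \text{ or } (j+1,F)\Vdash\varphi,\\
(j,F)\Vdash\Sab\varphi & \text{ iff } & (j,F\cup\{c\})\Vdash\varphi\text{ for all } c\in\mathbb{Z}_m\setminus F.
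\end{array}
\]
Let $\Lambda$ be the set of formulas true at all positions for all $U$. We prove three claims, which together give the theorem.

\smallskip\noindent
\emph{Some valid formula is not in $\Lambda$.} Put $\beta_j:=\mathsf{v}_j\land\bigwedge_{i<j}\neg\mathsf{v}_i$, and consider
\[
\bigl(\beta_0\land\Diamond(\beta_1\land\Diamond(\cdots\land\Diamond(\beta_m\land\Diamond\top)\cdots))\bigr)\to\sab^{m+1}\top.
\]
This is valid, since the antecedent provides $m+1$ distinct worlds, each the source of an edge. It is false at $(0,\emptyset)$ when $U(\mathsf{v}_j)=\{j\}$ for all $j$.

\smallskip\noindent
\emph{$\Lambda$ is closed under the rules.} Only ($\Box$\texttt{BG}) needs an argument. Let $L(\Box\varphi)$ be false at $(i,F)$, and put $j:=i+h(L)$. Then the antecedents of $L$ hold along $(i,F),\ldots,(j,F)$, we have $\bar\jmath\notin F$, and $\varphi$ is false at $(j+1,F)$. Put $U(p_e):=\{j\}$ and $U(q_e):=\{j+1\}$. The first conjunct of $\nu_n(e)$ holds at $(i,F)$ because $h(L)\le n$. The second holds because $\bar\jmath$ can be added to $F$. The third holds because, for each $G$, the only $p_e$-position with second component $G$ is $(j,G)$. So the premise is false at $(i,F)$.

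\smallskip\noindent
\emph{Every instance of a sound scheme $\xi$ of depth at most $k$ is in $\Lambda$.} Let $\ell(j,G)$ be the least $\ell\ge0$ with $\overline{j+\ell}\in G$, or $\infty$ if $G=\emptyset$. Call $(j,|G|,\ell(j,G))$ the \emph{profile} of $(j,G)$. A position of profile $(j,a,\ell)$ has no $\Box$-successor if $\ell=0$, and otherwise it has one, of profile $(j+1,a,\ell-1)$. Its $\Sab$-successors have the profiles $(j,a+1,t)$ for $t<\min(\ell,m)$ and, if $\ell+a<m$, also $(j,a+1,\ell)$. So, by induction on formulas, positions with the same profile satisfy the same formulas.

Suppose that the instance $\xi^s$ given by a substitution $s$ is false at $(i,F)$. For $c\in\mathbb{Z}_m$, let $\hat c$ be the unique number in $\{i,\ldots,i+k\}$ with residue $c$. Let $\mathfrak{C}$ be the model on $\mathbb{Z}_m$ with the edges $(c,c+1)$, and identify this edge with $c$. A rigid variable $p$ is made true at $c$ iff $s(p)$ is true at $(\hat c,\emptyset)$. For each $c$, a new variable $t_c$ is made true at $c$ only. Given a position $(\hat c,G)$ of profile $(\hat c,a,\ell)$, put
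\[
\pi_{c,G}:=t_c\land\sab^{m-a}\top\land\Sab^{m-a+1}\bot\land\Diamond^{\ell}\top\land\Box^{\ell+1}\bot,
\]
omitting the last two conjuncts if $\ell=\infty$. Then $\mathfrak{C}-G',c'\models\pi_{c,G}$ iff $(\widehat{c'},G')$ has the same profile as $(\hat c,G)$.

Let the substitution $s'$ fix the rigid variables and send each schematic variable $p$ to the disjunction of those $\pi_{c,G}$ with $(\hat c,G)\Vdash s(p)$. For every subformula $\zeta$ of $\xi$, every $G$, and every $j\ge i$ with $j+d(\zeta)\le i+k$, we have
\[
(j,G)\Vdash\zeta^s\quad\text{iff}\quad\mathfrak{C}-G,\bar\jmath\models\zeta^{s'}.
\]
For variables this holds by construction, as truth depends only on the profile. The induction steps hold because the clauses for $\Box$ and $\Sab$ agree on the two sides. Hence the instance $\xi^{s'}$ is false at $\bar\imath$ in $\mathfrak{C}-F$, contrary to the soundness of $\xi$. \qed
\end{proof}

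\section{Extensions of Sabotage Modal Logic}
\label{sec:ext}

We first restrict the class of graphs. Let $\mathcal{H}$ be a set of finite non-empty directed graphs in which every vertex has an incoming and an outgoing edge. Let $\mathbb{M}_{\mathcal{H}}$ be the class of models whose graph admits no homomorphism from a member of $\mathcal{H}$. The irreflexive, the asymmetric and the acyclic models all form such classes. We obtain $\HS(\mathcal{H})$ from $\HS$ by adding, for each $H\in\mathcal{H}$ and each map $x\mapsto e_x$ from the vertices of $H$ to a finite set $E$ of names, the axioms
\[
\nu_{n+1}(E)\to\neg\bigwedge\bigl\{\Diamond^{\le n}(p_{e_x}\land\Diamond p_{e_y})\mid (x,y)\text{ is an edge of }H\bigr\}.
\]
We obtain $\TS(\mathcal{H})$ by adding a rule without premises. Its condition is that, for some such $H$ and map, each edge $(x,y)$ of $H$ has a label $\alpha f\in\T$ with $\alpha:p_{e_x}$ and $\alpha f:p_{e_y}$ in $\Gamma$.

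\begin{theorem}
\label{thm:forb}
A formula $\varphi$ is valid in $\mathbb{M}_{\mathcal{H}}$ iff $\ \seq{\{\varepsilon\}}{\emptyset}\varepsilon:\varphi$ is provable in $\TS(\mathcal{H})$ iff $\varphi$ is provable in $\HS(\mathcal{H})$.
\end{theorem}

\begin{proof}
We supplement the three implications in the proof of Corollary~\ref{cor:main}.

The model of Lemma~\ref{lem:truth} lies in $\mathbb{M}_{\mathcal{H}}$. Indeed, let $\eta$ be a homomorphism into it from $H\in\mathcal{H}$. Each $\eta(x)$ has an incoming and an outgoing edge, so it is a class of labels and the source of some $r_{e_x}$. Then $\beta:p_{e_x}\in\Gamma$ for all $\beta\in\eta(x)$. Each edge $(x,y)$ of $H$ is sent to an edge $(\bar\alpha,\overline{\alpha f})$. So the condition of the new rule is met, contrary to saturation.

In Theorem~\ref{thm:trans}, consider an $(n,u)$-refutation of a conclusion of the new rule. For each label $\alpha f$ in its condition, $g(\alpha)$ is within $n-1$ steps of $z$. This contradicts the new axiom with antecedent $\nu_n(E)$.

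In Theorem~\ref{thm:hsound}, if a new axiom is false at a world, then by Lemma~\ref{lem:name} the map sending $x$ to the source of $r_{e_x}$ is a homomorphism from $H$. So the new axioms are valid in $\mathbb{M}_{\mathcal{H}}$. The graph is altered only in the last case of that proof. The new world $w^*$ has no incoming edge, so a homomorphism from $H$ into $\M'$ avoids $w^*$ and is a homomorphism into $\M$. Thus $\M'$ lies in $\mathbb{M}_{\mathcal{H}}$ if $\M$ does. \qed
\end{proof}

L\"oding and Rohde~\cite{LR2003} study a polymodal version of $\SML$. Edges carry types from a finite set $A$, the modality $\Box_a$ follows edges of type $a$, and $\Sab_a$ deletes an edge of type $a$. We adapt $\HS$ as follows.
\begin{itemize}
\item Distance and depth count steps of all types. In $\Box^{\le n}$ and in the prefix $\Box^m$ of (\texttt{Inst}), $\Box\psi$ stands for $\bigwedge_{a\in A}\Box_a\psi$. Necessity forms may use every $\Box_a$.
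\item Each name has a type, and each type has infinitely many names. All remaining modalities displayed in $\nu_n(e)$, in $\delta_n(e,f)$, and in an axiom or rule for $e$ receive the type of $e$. The formulas $\delta_n(e,f)$, and the conjuncts $[f]\varphi$ of ($\Sab$\texttt{BG}), are taken only for $f$ of the same type as $e$.
\item The clauses defining $[e]$ apply to the modalities of the type of $e$, and $[e]$ commutes with those of other types. We assume (\texttt{K}) for every $\Box_a$.
\end{itemize}

\begin{theorem}
\label{thm:poly}
The resulting system is sound and complete for polymodal $\SML$.
\end{theorem}

\begin{proof}
In $\TS$, let the rules for $\Box_a$ and $\Sab_a$ choose $e$ among the names of type $a$, and restrict $(\mathsf{dist})$ to names of equal type. In Lemma~\ref{lem:truth}, give $r_e$ the type of $e$. In Lemma~\ref{lem:local}, require $\iota$ to preserve types. Lemmas~\ref{lem:name}--\ref{lem:record} are then proved as before; the new cases of Lemma~\ref{lem:del} hold because deleting an edge leaves the edges of other types untouched. In Theorem~\ref{thm:hsound}, the edge $r^*$ receives the type of $r$, which is the type of $e$.

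For the translation, the box in front of $q_e\to\tr{S}_{\alpha e}$ receives the type of $e$, and a name marks only steps of its own type. Theorem~\ref{thm:trans} is proved for an arbitrary string of $u$ typed boxes in place of $\Box^u$. In the case of $(\Sab_aR)$, the induction hypothesis is applied to this string and to the same string preceded by $\Box_a$. The other cases are unchanged. \qed
\end{proof}

\section{Further Directions}
\label{sec:fd}

We have axiomatized $\SML$ in its own language and shown that finitely many schemes with the standard rules do not suffice. Several questions remain.
\begin{enumerate}
\item Theorem~\ref{thm:nfa} does not exclude a finite system with further rule schemes. Is there one whose only side conditions concern the freshness of variables?
\item Can the two rules of $\HS$ be replaced by a transparent infinite family of axioms?
\item Sabotage games are often played on multigraphs, where Lemma~\ref{lem:name} fails. What is a Hilbert system for that semantics?
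\item Can names and named updates be defined, as in Section~\ref{sec:names}, for the local sabotage, swap and bridge operators of~\cite{AFH2015}?
\item Is the set of formulas all of whose substitution instances are valid recursively axiomatizable (cf.~\cite{ABG2018})?
\end{enumerate}

\end{document}
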